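\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}

\title{\bf Two arbitrary supersymmetry breaking scales with stabilized
vector moduli in $\N=2$ supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which pairs of gravitino masses $m_1\le m_2$ occur in stable Minkowski
vacua of $\N=2$ supergravity with $n_v$ Abelian vector multiplets and gauged
translations of an SO$(4,1)/$SO$(4)$ hypermultiplet. The prepotential and the
point of its moduli space are given, and only the gauge couplings are chosen.
For $n_v\ge2$ and any prepotential, every pair of masses occurs at a stationary
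point. Our main result is that for every cubic (very special) prepotential with
$n_v\ge2$, at every point, every pair $m_1<m_2$ occurs with all $2n_v$ real
scalars of the vector multiplets massive. Neither $n_v\ge2$ nor $m_1<m_2$ can be
dropped. For a general prepotential, these scalars can all be kept at the scale
$m_2$ as $m_1/m_2\to0$ if and only if the Hessian determinant of the cubic
coupling does not vanish identically. Such a spectrum requires all three
translations to be gauged.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

A Minkowski vacuum of $\N=2$ supergravity has two breaking scales, the gravitino
masses $m_1\le m_2$. Their ratio decides whether there is a range of energies
described by $\N=1$ supergravity. A given ratio is of use only if the vacuum is
stable, and one would also like the moduli to be massive. We ask which ratios
meet these requirements when the scalar geometry is fixed, as it is in a
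compactification, and the gauge couplings are free. We work in the model of
Ref.~\cite{AAIS2}, where $n_v$ Abelian vector multiplets and the graviphoton
gauge the translations of one hypermultiplet on SO$(4,1)/$SO$(4)$.

The case $m_1=0$ is well understood. Partial breaking can be arranged on any
special K\"ahler manifold, and such vacua are stable~\cite{LST}. For $m_1>0$ the
closest results are the following.
\begin{itemize}
\item
Two independent masses occur in no-scale models on particular symmetric
spaces~\cite{CGP,FGP,ADFL}, and for the class of prepotentials constructed in
Ref.~\cite{AAIS1}. Massless scalars remain in the vector sector. A globally
supersymmetric model with two scales was given in Ref.~\cite{ADJ}.
\item
For $n_v=1$, a nonzero third derivative of the prepotential forces
$m_1=0$~\cite{ADPS,AAIS2}. Abe, Aoki, Imai and Sakamura~\cite{AAIS2} showed that
this fails for $n_v=2$, by exhibiting fully broken vacua at one point of one
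model. In each of them at least two of the four real vector moduli are massless.
\item
Catino, Scrucca and Smyth~\cite{CSS} bounded the lightest scalar mass when one
isometry is gauged. They argued that with several gauged isometries the scalars
can be made heavy by adjusting the curvature of the scalar manifold. This leaves
open what happens on a given manifold.
\end{itemize}

In this paper a \emph{vacuum} is a stationary point of the potential with zero
energy. We call it \emph{stabilized} if all $2n_v$ real scalars of the vector
multiplets have strictly positive squared masses. Fix a prepotential with
$n_v\ge2$ and any point at which the kinetic terms are positive. We prove three
statements about the vacua that can be placed at this point by a choice of gauge
couplings.
\begin{itemize}
\item[(I)]
Every pair $0\le m_1\le m_2$ occurs in some vacuum.
\item[(II)]
Let $C_{ijk}$ be the cubic coupling. There are vacua with arbitrarily small
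$m_1/m_2>0$ in which all vector moduli are heavier than a fixed positive multiple
of $m_2$ if and only if $\det(C_{ijk}v^k)\neq0$ for some $v$. Every sufficiently
small ratio then occurs in this way. Such a spectrum is impossible with fewer
than three gauged translations.
\item[(III)]
If the prepotential is $d_{ijk}X^iX^jX^k/X^0$ with arbitrary real $d_{ijk}$,
every pair $0\le m_1<m_2$ occurs in a stabilized vacuum. Equal masses always
occur without tachyons. For $n_v=2$ they occur in a stabilized vacuum if and only
if the binary cubic $d_{ijk}x^ix^jx^k$ has negative discriminant.
\end{itemize}
Statement (III) is the main result. It assumes no homogeneity of the manifold and
covers the large volume prepotential of every Calabi--Yau threefold with
$h^{1,1}\ge2$. We also show that it cannot be extended to all prepotentials.

The paper is organized as follows. Section~\ref{setup} fixes the model. In
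Sec.~\ref{GM} we solve the vacuum conditions and obtain (I). In Sec.~\ref{SCA} we
compute the scalar masses, obtain (II), and stabilize the example of
Ref.~\cite{AAIS2}. Section~\ref{Main} contains the proof of (III), and
Sec.~\ref{Summary} is a summary. The inequalities needed in Sec.~\ref{Main} are
proved in Appendix~\ref{ineq}.

\section{Setup}\label{setup}

We use the conventions of Ref.~\cite{AAIS2} and set the reduced Planck mass to one.

\subsection{Vector and hyper sectors}

The scalars $z^i$ $(i=1,\dots,n_v)$ of the vector multiplets are governed by a
prepotential $F=-i(X^0)^2f(X^i/X^0)$. In special coordinates,
\begin{align}
\K=-\log\K_0,\qquad \K_0=2(f+\bar f)-(z-\bar z)^i(f_i-\bar f_i).
\end{align}
The symplectic section $V^M=e^{\K/2}(X^\Lambda,F_\Lambda)$ and its derivative
$U^M_i=\nabla_iV^M$ obey
\begin{align}
\nabla_{\bar j}V^M=0,\qquad \nabla_{\bar j}U_i^M=g_{i\bar j}V^M,\qquad
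\nabla_iU_j^M=C_{ijk}\,g^{k\bar k}\bar U_{\bar k}^M, \label{SG}
\end{align}
where $C_{ijk}=e^{\K}f_{ijk}$. The tensor $C$ is covariantly holomorphic, and
$Q_{ijkl}\equiv\nabla_lC_{ijk}$ is totally symmetric.

At the chosen point we use a frame with $g_{i\bar j}=\delta_{ij}$. The dot
denotes the \emph{bilinear} product $x\cdot y=\sum_ix^iy^i$, so that
$|x|^2=x\cdot\bar x$. We write $C_x$ for the symmetric matrix $C_{ijk}x^k$, and
set $C(x,y)=C_xy$ and $C(x,y,y')=y'\cdot C_xy$.

The hyperscalars $b^0,\dots,b^3$ have the metric $\delta_{uv}/2(b^0)^2$, which is
invariant under shifts of $b^m$ $(m=1,2,3)$.

\subsection{Gauging by embedding tensor}

The shifts are gauged by a real embedding tensor $\Theta_M^{\ m}$, subject to the
locality constraint $\Theta_M^{\ m}\mathbb{C}^{MN}\Theta_N^{\ n}=0$, where
$\mathbb{C}$ is the symplectic form~\cite{dWST}. We define
\begin{align}
Z_m=\frac{\Theta_M^{\ m}V^M}{b^0},\qquad p_m=\bar Z_m,\qquad
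A_m^i=g^{i\bar j}\nabla_{\bar j}\bar Z_m .
\end{align}
The vectors $V^M$, $U^M_i$ and their conjugates form a basis. Hence, at a fixed
point, $\Theta^m\mapsto(p_m,A_m)$ is a real linear bijection from
$\mathbb{R}^{2n_v+2}$ to $\mathbb{C}^{n_v+1}$, and we can specify a gauging by
giving $(p_m,A_m)$. Solving for the couplings at a prescribed point in this way
is the method of Refs.~\cite{DD,LST}.

We take three facts from Secs.~3 and 4 of Ref.~\cite{AAIS2}. The potential is
\begin{align}
V=\sum_m\left(|A_m|^2-|p_m|^2\right). \label{V}
\end{align}
The locality constraint is equivalent to
\begin{align}
\im(A_m\cdot\bar A_n)=\im(p_m\bar p_n). \label{loc}
\end{align}
The gravitino masses are determined by
\begin{align}
m_1^2+m_2^2=2\sum_m|p_m|^2,\qquad m_1m_2=\Big|\sum_mp_m^2\Big|. \label{masses}
\end{align}

\section{Gravitino masses}\label{GM}

In this section we find all gravitino masses that occur at stationary points.
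Stability is left to the following sections.

\subsection{Vacuum conditions}

Since $V\propto(b^0)^{-2}$, stationarity in $b^0$ means $V=0$. From
Eq.~\eqref{SG} we have $\nabla_jA_m^i=\delta^i_jp_m$ and
$\nabla_j\bar A_m^i=C_{ijk}A_m^k$, which give
\begin{align}
\partial_iV=\sum_mC_{ijk}A_m^jA_m^k=C_{ijk}S^{jk},\qquad
S\equiv\sum_mA_mA_m^T. \label{dV}
\end{align}

To solve $V=0$ together with Eq.~\eqref{loc}, we associate with each triplet a
symmetric matrix,
\begin{align}
\hat p=\begin{pmatrix}-p_1+ip_2&p_3\\ p_3&p_1+ip_2\end{pmatrix},\qquad
\hat A^i=\begin{pmatrix}u^i&w^i\\ w^i&v^i\end{pmatrix},
\end{align}
where $u=-A_1+iA_2$, $v=A_1+iA_2$ and $w=A_3$. Then
\begin{align}
\sum_mp_m^2=-\det\hat p,\qquad \sum_m|p_m|^2=\tfrac12\tr\hat p\hat p^\dagger,\qquad
S=ww^T-\tfrac12(uv^T+vu^T). \label{dict}
\end{align}
A real rotation of the index $m$ acts as $\hat p\to U\hat pU^T$ with
$U\in{\rm SU}(2)$, and it does not change the potential or the masses. The
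traceless part of $\hat p\hat p^\dagger$ consists of the three numbers
$\im(p_m\bar p_n)$. Therefore $V=0$ and Eq.~\eqref{loc} combine into
\begin{align}
\hat p\hat p^\dagger=\G\equiv\sum_i\hat A^i\hat A^{i\dagger}
=\begin{pmatrix}|u|^2+|w|^2&u\cdot\bar w+w\cdot\bar v\\
\bar u\cdot w+\bar w\cdot v&|v|^2+|w|^2\end{pmatrix}. \label{ward}
\end{align}
This always has a symmetric solution. If $\G=UD^2U^\dagger$ with $U$ unitary and
$D$ real and diagonal, take $\hat p=UDU^T$. By Eqs.~\eqref{masses} and
\eqref{dict}, the eigenvalues of $\G$ are $m_1^2$ and $m_2^2$.

Thus every solution of
\begin{align}
C_{ijk}S^{jk}=0,\qquad\text{that is,}\qquad C(u,v)=C(w,w), \label{stat}
\end{align}
extends to a vacuum, and every vacuum arises in this way.

\subsection{Allowed gravitino masses}\label{allowed}

First we show that
\begin{align}
m_1=0\quad\Longleftrightarrow\quad S=0. \label{S0}
\end{align}
If $m_1=0$, we rotate so that $\G_{11}=0$. Then $u=w=0$ and $S=0$. Conversely,
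$S=0$ says that every linear combination of the $\hat A^i$ has zero determinant.
A nondegenerate quadratic form on $\mathbb{C}^3$ has no null plane. So the
$\hat A^i$ are multiples of one singular matrix, and $\det\G=0$.

For $n_v=1$ and $C\neq0$, Eq.~\eqref{stat} gives $S=0$. This is the no-go result
of Refs.~\cite{ADPS,AAIS2}.

For $n_v\ge2$, the homogeneous polynomial $\det C_v$ vanishes at some $v\neq0$.
Take $u\neq0$ in the kernel of $C_v$, and $w=0$. Then Eq.~\eqref{stat} holds, and
the gravitino masses are $|u|$ and $|v|$. Since $u$ and $v$ can be rescaled
independently, this proves (I).

\section{Scalar potential analysis}\label{SCA}

\subsection{Scalar masses}

Let $H(x)$ be the second order change of $V$ under $\delta z=x$ at a vacuum. The
squared masses are the eigenvalues of $H(x)$ relative to $|x|^2$. Differentiating
Eq.~\eqref{dV} once more, we obtain
\begin{align}
H(x)=\sum_m\Big\{2|C(A_m,x)|^2
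+\re\big[Q(A_m,A_m,x,x)+2p_mC(A_m,x,x)\big]\Big\}. \label{H}
\end{align}
The first term is a special case of the Hermitian mass matrix in
Ref.~\cite{CSS}. In terms of $u,v,w$,
\begin{align}
H(x)={}&|C_ux|^2+|C_vx|^2+2|C_wx|^2+\re\big[Q(w,w,x,x)-Q(u,v,x,x)\big]\nonumber\\
&+\re C(2\hat p_{12}w-\hat p_{11}v-\hat p_{22}u,\,x,\,x). \label{Huvw}
\end{align}
The terms holomorphic in $x$ cancel in $H(x)+H(ix)$.

The hyperscalars enter $V$ only through the factor $(b^0)^{-2}$. Hence a
stabilized vacuum, $H>0$, is a local minimum of the full potential. The field
$b^0$ is a flat direction at every vacuum. If $\Theta$ has rank three, the fields
$b^{1,2,3}$ are absorbed by vector fields, and $b^0$ is the only massless scalar
of a stabilized vacuum.

\subsection{Hierarchical breaking}

\subsubsection*{$(i)$ Gauging at most two directions}

After a rotation we have $\Theta^3=0$, so $w=0$, and we may take $|u|=m_1$.
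Suppose that $m_1>0$. Since $C_vu=0$,
\begin{align}
\tfrac12\big[H(u)+H(iu)\big]=|C(u,u)|^2 .
\end{align}
This is an average over sgoldstino directions, as in Ref.~\cite{CSS}. The
smallest squared mass of the vector moduli therefore satisfies
\begin{align}
\mu^2_{\min}\le\|C\|^2m_1^2,\qquad \|C\|\equiv\max_{|x|=1}|C(x,x)|. \label{light}
\end{align}
So one modulus is either tachyonic or at most as heavy as $\|C\|m_1$.

\subsubsection*{$(ii)$ Gauging three directions}

Suppose that $C_v$ is invertible for a unit vector $v$. Since $n_v\ge2$, there is
a unit vector $w_0$ with $w_0\cdot\bar v=0$. Then
\begin{align}
w=\epsilon w_0,\qquad u=\epsilon^2C_v^{-1}C(w_0,w_0)
\end{align}
solves Eq.~\eqref{stat} exactly. We have $\G_{11}=\epsilon^2+O(\epsilon^4)$,
$\G_{12}=O(\epsilon^3)$ and $\G_{22}=1+\epsilon^2$. Hence
$m_1/m_2=\epsilon+O(\epsilon^3)$, which takes every sufficiently small positive
value. Also $|\hat p_{11}|^2+|\hat p_{12}|^2=\G_{11}$, so Eq.~\eqref{Huvw} gives
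\begin{align}
H(x)=|C_vx|^2+O(\epsilon)|x|^2 .
\end{align}
All vector moduli thus stay at the scale $m_2$. In $\N=1$ language $w$ is a
D-term, and the second supersymmetry is broken as in the no-scale model of
Dall'Agata and Zwirner~\cite{DZ}.

Conversely, take a sequence of vacua with $m_2=1$, $m_1\to0$ and
$H(x)\ge\mu^2|x|^2$ for a fixed $\mu>0$. The data $(p_m,A_m)$ are bounded, so a
subsequence converges to a vacuum with $m_1=0$. After a rotation the limit has
$u=w=0$ and $\hat p_{11}=\hat p_{12}=0$. Then $|C_vx|^2\ge\mu^2|x|^2$, and $C_v$
is invertible. Together with Eq.~\eqref{light}, this proves (II).

\subsection{Dependence on the prepotential}\label{dependence}

The range of stable ratios can be arbitrarily short. Choose linear coordinates
$x=z-z_0$ that are orthonormal at the point $z_0$, and add
$\lambda(x\cdot x)^2$ to $f$. At $z_0$ this leaves the metric, the connection and
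$C$ unchanged, and adds
\begin{align}
8e^{\K}\lambda\,\re\big[x^T(\tr S\cdot{\bf 1}+2S)x\big]
\end{align}
to $H$. For $m_2=1$ the other terms of $H$ are bounded independently of
$\lambda$. The new term changes sign under $x\to ix$, so $H\ge0$ requires
$S=O(1/\lambda)$. By Eq.~\eqref{S0} and compactness, the largest ratio $m_1/m_2$
of a tachyon-free vacuum at $z_0$ tends to zero as $\lambda\to\infty$. Some
restriction on the prepotential is therefore necessary in (III).

The range can also be the whole interval. Consider the example of
Ref.~\cite{AAIS2}, $f=z_1^2z_2$ at $z_1=z_2=1+i$. Because of the phase of its
coefficient, it is not of the form treated in Sec.~\ref{Main}. At this point
\begin{align}
\K_0=16,\quad g_{i\bar j}=\diag(\tfrac14,\tfrac18),\quad
\Gamma^1_{22}=0,\quad\Gamma^2_{22}=2\partial_2\K,\quad\Gamma^1_{12}=-\tfrac{1+i}4,
\end{align}
and so $Q_{1122}=-2\Gamma^1_{12}C_{112}$. In the orthonormal frame
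$C_{112}=\sqrt2$, $Q_{1122}=2(1+i)$ and $Q_{1222}=Q_{2222}=0$. For $m_1<m_2$ we
choose
\begin{align}
u=0,\quad v=\big(\sqrt{m_2^2-m_1^2},\,0\big),\quad w=(0,m_1),\quad
\hat p=\diag(m_1,m_2),
\end{align}
which satisfies Eqs.~\eqref{ward} and \eqref{stat}. Equation~\eqref{Huvw} becomes
\begin{align}
H=\big|\sqrt2|v|x_2-m_1\bar x_1\big|^2+\big(2|v|^2+3m_1^2\big)|x_1|^2
+2m_1^2\re\big[(1+i)x_1^2\big].
\end{align}
This is positive definite because $3>2\sqrt2$. At the same point where
Ref.~\cite{AAIS2} found massless moduli, every pair $m_1<m_2$ therefore occurs in
a stabilized vacuum.

\section{Two arbitrary breaking scales in cubic models}\label{Main}

We now prove (III). Let $n_v\ge2$ and
\begin{align}
f=-\frac i6d_{ijk}z^iz^jz^k,\qquad d_{ijk}\in\mathbb{R}.
\end{align}
Rescaling $\Theta$ rescales all masses, so only the ratio $m_1/m_2$ has to be
arranged. We first reduce the problem to a plane in the tangent space, and then
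treat two cases according to the cubic form on that plane.

\subsection{Reduction to a plane}

In the coordinates $T^i=-iz^i$ we have $\K_0=\frac16d_{ijl}k^ik^jk^l$ with
$k=T+\bar T$, and $C_{ijl}=-d_{ijl}/\K_0$. We drop the overall sign of $C$ and
$Q$, which only amounts to $x\to ix$ in $H$. The metric is real, so we can use a
real orthonormal frame, in which $C$ is real. Differentiating $\K$ and using its
homogeneity, we find $\partial_i\K=-k^i$ and
\begin{align}
&k\cdot k=3,\qquad C_k=kk^T-{\bf 1},\label{Ck}\\
&\Gamma(x,x)=-C(x,x)-2(k\cdot x)x+C(k,x,x)\,k .
\end{align}
Then $Q(x,x,x,x)=-2(k\cdot x)C(x,x,x)-3C(\Gamma(x,x),x,x)$ becomes
\begin{align}
Q(x,x,x,x)=3C(x,x)\cdot C(x,x)+4(k\cdot x)C(x,x,x)-3C(k,x,x)^2 .
\end{align}
This is the known tensor that vanishes on the symmetric cubic
manifolds~\cite{dWVVP,BMR}. We polarize it and insert it into Eq.~\eqref{H}. The
terms containing $\sum_mC(A_m,A_m)$ vanish, and we obtain
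\begin{align}
\tfrac12H(x)=\sum_m\Big\{|B_m|^2+\re\big[B_m\cdot B_m-(k\cdot B_m)^2\big]\Big\}
+\re C(\nu,x,x), \label{Hcubic}
\end{align}
where
\begin{align}
B_m=C(A_m,x),\qquad \nu=\sum_m(p_m+k\cdot A_m)A_m .
\end{align}

The case $m_1=0$ is immediate. For $u=w=0$ and $v=k$, Eq.~\eqref{Huvw} gives
$H=|C_kx|^2>0$.

For $m_1>0$, let $e$ maximize $C(e,e,e)$ among the real unit vectors orthogonal
to $k$, and call the maximum $\gamma\ge0$. The Lagrange condition and
Eq.~\eqref{Ck} give $C(e,e)=\gamma e-k/3$. The complex plane $\Pi$ spanned by
$e_0=k/\sqrt3$ and $e$ is therefore closed under $C$. On $\Pi$,
\begin{align}
C_{e_0}=\frac1{\sqrt3}\begin{pmatrix}2&0\\0&-1\end{pmatrix},\qquad
C_e=\frac1{\sqrt3}\begin{pmatrix}0&-1\\-1&\sqrt3\gamma\end{pmatrix}.\label{Cplane}
\end{align}
The discriminant of $C(x,x,x)$ on $\Pi$ is a positive multiple of $2-3\gamma^2$.
We take all $A_m$ in $\Pi$. Equation~\eqref{stat} then says
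\begin{align}
S\ \propto\ \begin{pmatrix}1&\sqrt3\gamma\\ \sqrt3\gamma&2\end{pmatrix}.\label{Splane}
\end{align}
The matrices $C_{e_0}$ and $C_e$ are real and symmetric, so they also preserve
$\Pi^\perp$. Hence $H$ has no mixing between $\Pi$ and $\Pi^\perp$.

\subsubsection*{Directions orthogonal to $\Pi$}

On $\Pi^\perp$ we have $C_k=-{\bf 1}$, and we diagonalize $C_e$ in a real
orthonormal basis. On each basis vector, $C_A$ with $A\in\Pi$ acts as
multiplication by $y\cdot A$, where $y\in\Pi$ is real and $y\cdot k=-1$. These
directions decouple from each other. If $x_\perp\in\mathbb{C}$ is the component
along one of them,
\begin{align}
\tfrac12H=\sum_m|y\cdot A_m|^2|x_\perp|^2
+\re\big[(y^TSy+y\cdot\nu)x_\perp^2\big]. \label{Hperp}
\end{align}
We will prove positivity for every such $y$. The remaining components of
$d_{ijk}$ then play no role.

\subsubsection*{Directions in $\Pi$}

For $x\in\Pi$ all matrices are $2\times2$. Stationarity gives $\tr(SC_x)=0$, and
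hence $C_xSC_x=-\det C_x\,(\tr S\cdot{\bf 1}-S)$. For $x=k$ it gives
$k^TSk=\tr S$. Since $\sum_mB_mB_m^T=C_xSC_x$, it follows that
\begin{align}
\sum_m(k\cdot B_m)^2=-2\det C_x\tr S=2\sum_mB_m\cdot B_m .
\end{align}
Equation~\eqref{Hcubic} reduces to
\begin{align}
\tfrac12H(x)=2\sum_m|\im B_m|^2+\re C(\nu,x,x),\qquad x\in\Pi. \label{Hpar}
\end{align}

\subsection{Case A: $\gamma^2\ge2/3$}

The matrix \eqref{Splane} has positive trace and nonpositive determinant. In a
real orthonormal eigenbasis $e_\pm$ we normalize it as
\begin{align}
S=\diag(s',-s),\qquad s'=1-s,\qquad 0\le s<\tfrac12 ,
\end{align}
where $s=0$ corresponds to $\gamma^2=2/3$. From $k^TSk=\tr S$ and $k\cdot k=3$,
with a suitable choice of the signs of $e_\pm$,
\begin{align}
k_+=\sqrt{1+s},\qquad k_-=\sqrt{2-s}.
\end{align}

\subsubsection*{The vacua}

For a parameter $t>0$ we define
\begin{align}
&c=(1-2s)k_+,\qquad\theta=s+t,\qquad E=s'-\frac{c^2}{(1+t)^2},\qquad
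q=\frac\theta E,\label{def1}\\
&h=(h_+,h_-)=\Big(-\frac c{1+t},\ \sqrt{s+E+E/t}\Big),\qquad j=th_-,\label{def2}\\
&\tau_0=\sqrt{qt},\qquad\tau=\tau_0h\equiv(-\alpha,\beta),\qquad
R=S+\tau\tau^T. \label{def3}
\end{align}
Appendix~\ref{ineq} shows that $E>0$ and that $R$ is positive definite. Let $A_1$
and $A_3$ be the columns of the real matrix $R^{1/2}$, and set
\begin{align}
A_2=i\tau,\qquad p_1=h\cdot A_1,\qquad p_3=h\cdot A_3,\qquad p_2=i\tau_0 .
\label{vacA}
\end{align}
Then $\sum_mA_mA_m^T=S$, and Eq.~\eqref{loc} holds because $\tau=\tau_0h$. The
definitions give
\begin{align}
|h|^2=1+E/t,\qquad h^TSh=1-2s-\theta E/t,
\end{align}
and therefore
\begin{align}
V=\tr S-h^TSh-\tau_0^2(|h|^2-1)^2=0 .
\end{align}
So Eq.~\eqref{vacA} is a vacuum. The three $A_m$ are independent over
$\mathbb{R}$, so $\Theta$ has rank three.

The same identities give $\sum_mp_m^2=1+2t$, and Eq.~\eqref{masses} yields
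\begin{align}
m_1m_2=1+2t,\qquad m_2-m_1=2\sqrt{qt}.
\end{align}
As $t\to0$, $q$ tends to $1/(2-4s^2)$ by Eq.~\eqref{Eform}. For large $t$ we have
$q\ge t$. By continuity, $m_1/m_2$ takes every value in $(0,1)$.

\subsubsection*{The scalar masses}

We have $\sum_mp_mA_m=(S+\theta{\bf 1})h=(-c,j)$. Adding $Sk$, we find
\begin{align}
\nu=(sk_+,\ j-sk_-).
\end{align}
Since $\nu$ is real and each $A_m$ is real or imaginary, $H$ does not mix the
real and imaginary parts of $x$.

In Eq.~\eqref{Hperp} we use $y\cdot k=-1$ to make the expression homogeneous in
$y$. The coefficients of $(\im x_\perp)^2$ and $(\re x_\perp)^2$ are then
\begin{align}
P_1(y)=2(\tau\cdot y)^2+(\nu\cdot y)(k\cdot y),\qquad
P_2(y)=2y^TRy-(\nu\cdot y)(k\cdot y). \label{P12}
\end{align}
For real $x\in\Pi$, Eq.~\eqref{Hpar} gives
\begin{align}
P_3\equiv\tfrac12H(x)&=2|C_x\tau|^2+C(\nu,x,x),\\
P_4\equiv\tfrac12H(ix)&=2|C_x\tau|^2+2\tr(SC_x^2)-C(\nu,x,x).
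\end{align}
Because $\tr(SC_x)=0$ and $C_kx=C_xk$, we can parametrize $x$ by two real numbers
$\xi,\eta$:
\begin{align}
C_x=\begin{pmatrix}s\xi&\eta\\ \eta&s'\xi\end{pmatrix},\qquad
x=\big(s'^2k_+\xi+sk_-\eta,\ \ s^2k_-\xi+s'k_+\eta\big).
\end{align}
Then $C(\nu,x,x)=I(\eta^2+ss'\xi^2)+2W\xi\eta$, where
\begin{align}
I=s(1-2s+k_-j),\qquad W=s'^2k_+j-sck_- .
\end{align}
Also $\tr(SC_x^2)=(1-2s)(\eta^2-ss'\xi^2)$. Hence
\begin{align}
P_3={}&\big[2(\alpha^2+\beta^2)+I\big]\eta^2+2(W-2\alpha\beta)\xi\eta
+\big[2(s^2\alpha^2+s'^2\beta^2)+ss'I\big]\xi^2,\label{P3}\\
P_4={}&\big[2(\alpha^2+\beta^2)+2-4s-I\big]\eta^2-2(W+2\alpha\beta)\xi\eta\nonumber\\
&+\big[2(s^2\alpha^2+s'^2\beta^2)-ss'(2-4s+I)\big]\xi^2.\label{P4}
\end{align}

Appendix~\ref{ineq} proves that $P_1,\dots,P_4$ are positive definite for all
$t>0$, and also in the limit $t\to0$ if $s>0$. Every ratio in $(0,1)$ therefore
occurs in a stabilized vacuum. As $t\to0$ the data \eqref{vacA} stay bounded, and
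a subsequence converges to a vacuum with $m_1=m_2=1$. This vacuum has $H\ge0$,
and it is stabilized if $\gamma^2>2/3$.

\subsection{Case B: $\gamma^2<2/3$}

Here we start from vacua with two gauged directions and two massless moduli, and
lift these moduli with a small third gauging. Write
$\gamma=\sqrt{2/3}\cos\vartheta$ with $0<\vartheta\le\pi/2$, and define
\begin{align}
\phi=\frac{e_0+\sqrt2e^{i\vartheta}e}{\sqrt3},\qquad
\omega=\frac{\sqrt2e_0-e^{i\vartheta}e}{\sqrt3},\qquad
\chi=\phi\cdot\phi=\frac{1+2e^{2i\vartheta}}3 .
\end{align}
Both vectors have unit norm. From Eq.~\eqref{Cplane} we have, on $\Pi$,
\begin{align}
C_\phi=\omega\omega^T,\qquad\omega\cdot\bar\phi=0,\qquad k\cdot\phi=1,\qquad
\omega\cdot\omega=e^{2i\vartheta}\bar\chi .
\end{align}

\subsubsection*{The vacua}

Fix $0<g_1<g_2$ and a small real $\epsilon$. Choose a $2\times2$ matrix $\Psi$,
with columns $\psi_1,\psi_2$, such that
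\begin{align}
G\equiv\Psi^T\bar\Psi=\begin{pmatrix}g_1&G_{12}\\ \bar G_{12}&g_2\end{pmatrix},
\qquad G_{12}=-i\epsilon e^{-i\vartheta}.
\end{align}
We fix its phase by $(\det\Psi)^2=-J$, where $J=g_1g_2-\epsilon^2$. Set
\begin{align}
\hat A^i=\phi^i\psi_1\psi_1^T+\bar\phi^i\psi_2\psi_2^T,\qquad
\hat p=-\Psi M\Psi^T,\qquad
M=\begin{pmatrix}1+\delta_1&\kappa\\ \kappa&1+\delta_2\end{pmatrix}.
\end{align}
By Eq.~\eqref{dict},
\begin{align}
S=\frac J2(\phi\bar\phi^T+\bar\phi\phi^T),\qquad
\nu=-\frac J2(\delta_2\phi+\delta_1\bar\phi).
\end{align}
Stationarity holds because $C(\phi,\bar\phi)=0$. Equation~\eqref{ward} reads
\begin{align}
MGM^\dagger=\begin{pmatrix}g_1&\chi G_{12}\\ \bar\chi\bar G_{12}&g_2\end{pmatrix}.
\label{wardB}
\end{align}
We choose
\begin{align}
\im\delta_1=-2\epsilon^2\im\chi/g_1^2,\qquad\im\delta_2=0, \label{phase}
\end{align}
and regard Eq.~\eqref{wardB} as four real equations for $\re\delta_1$,
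$\re\delta_2$ and $\kappa$. At $\epsilon=0$ they are solved by $M={\bf 1}$. Their
linearization there is
$(2g_1\re\delta_1,\,2g_2\re\delta_2,\,g_1\bar\kappa+g_2\kappa)$, which is
invertible since $g_1\neq g_2$. The implicit function theorem gives an exact
solution, analytic in $\epsilon$, $g_1$ and $g_2$. Using
$(\chi-1)G_{12}=\frac43\epsilon\sin\vartheta$ and
$\re G_{12}=-\epsilon\sin\vartheta$, we find
\begin{align}
\kappa&=\frac{4\epsilon\sin\vartheta}{3(g_1+g_2)}+O(\epsilon^2),\nonumber\\
2g_1\re\delta_1&=2\kappa\epsilon\sin\vartheta-g_2\kappa^2+O(\epsilon^3),\label{expand}\\
2g_2\re\delta_2&=2\kappa\epsilon\sin\vartheta-g_1\kappa^2+O(\epsilon^3).\nonumber
\end{align}
At $\epsilon=0$ the gravitino masses are $g_1$ and $g_2$. For small
$\epsilon\neq0$, the columns $\psi_1,\psi_2$ are neither parallel nor orthogonal.
No rotation then makes all $\hat A^i$ diagonal, so $\Theta$ has rank three.

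\subsubsection*{The scalar masses}

At $\epsilon=0$, Eq.~\eqref{Hperp} gives the squared masses
$|y\cdot\phi|^2(g_2\pm g_1)^2$. They are positive, because $y\cdot\phi\neq0$ for
real $y\neq0$. There are finitely many of them, so they remain positive for small
$\epsilon$.

On $\Pi$ we use the coordinates $x_1=\omega\cdot x$ and $x_2=\bar\omega\cdot x$.
Equation~\eqref{Hpar} becomes
\begin{align}
H=|g_1x_1-g_2\bar x_2|^2+2\epsilon^2\re(x_1x_2-\bar\chi x_1\bar x_2)
-J\re(\delta_2x_1^2+\delta_1x_2^2).
\end{align}
The first term is nonnegative and the others are $O(\epsilon^2)$. It is therefore
enough to show that the $\epsilon^2$ term is positive on the kernel of the first
term, where $x_1=Y/g_1$ and $x_2=\bar Y/g_2$. There,
\begin{align}
H=\frac{2\epsilon^2}{g_1g_2}|Y|^2
-\re\Big[\Big(\frac{2\epsilon^2\bar\chi}{g_1g_2}+\frac{g_2}{g_1}\delta_2
+\frac{g_1}{g_2}\bar\delta_1\Big)Y^2\Big]+O(\epsilon^3).
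\end{align}
The choice \eqref{phase} makes the coefficient of $Y^2$ real. Inserting
Eq.~\eqref{expand} and $2\re\chi=2-\frac83\sin^2\vartheta$, we obtain
\begin{align}
H&=\frac{\epsilon^2}{g_1g_2}\big(2|Y|^2-L\re Y^2\big)+O(\epsilon^3),\\
L&=2-\Big(\frac43+\frac{16g_1g_2}{9(g_1+g_2)^2}\Big)\sin^2\vartheta .
\end{align}
Since $2/9\le L<2$, the vacuum is stabilized for small $\epsilon\neq0$.

These estimates are uniform for $g_2=1$ and $g_1$ in a compact subinterval of
$(0,1)$. Given $0<r<1$, take such an interval with $r$ in its interior and fix a
sufficiently small $\epsilon\neq0$. By the intermediate value theorem,
$m_1/m_2=r$ for some $g_1$ in the interval.

\subsection{Equal gravitino masses}

In Case B, the choice $g_1=g_2$, $\epsilon=0$, $M={\bf 1}$ gives a vacuum with
$m_1=m_2$ and $H\ge0$. Together with Case A, this shows that equal masses always
occur without tachyons, and that they occur in a stabilized vacuum if
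$\gamma^2>2/3$.

It remains to exclude a stabilized vacuum with $m_1=m_2>0$ when $n_v=2$ and
$\gamma^2\le2/3$. Now $\Pi$ is the whole tangent space, so Eqs.~\eqref{Splane}
and \eqref{Hpar} hold at every vacuum. A common phase of $A_m$ and $p_m$ can be
absorbed into $x$, so we may take $S$ real and positive semidefinite. Let $A$ be
the $2\times3$ matrix with columns $A_m$. Equal masses mean $\G\propto{\bf 1}$,
that is, $A^\dagger A$ is real. Then
\begin{align}
(AA^\dagger)^2=AA^T\bar AA^\dagger=S^2 ,
\end{align}
and so $AA^\dagger=S=AA^T$. Taking the trace shows that all $A_m$ are real. By
Eq.~\eqref{Hpar},
\begin{align}
\sum_mH(A_m)=2\re\sum_mC(\nu,A_m,A_m)=0 ,
\end{align}
so $H$ is not positive definite. This completes the proof of (III).

\subsection{Corrections to the prepotential}

Finally we show that a stabilized vacuum with $0<m_1<m_2$ survives any small
change of $C$ and $Q$, with the same gravitino masses, after a small change of
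the gauging. Consider the map
\begin{align}
(A_m)\ \longmapsto\ \Big(\sum_mC(A_m,A_m),\ m_1^2,\ m_2^2\Big).
\end{align}
If the differential of its first entry were not surjective, some $x\neq0$ would
satisfy $C(A_m,x)=0$ for all $m$. This would give $H(x)+H(ix)=0$, which is
impossible.

Next rotate so that $\G=\diag(m_1^2,m_2^2)$. The overall rescaling of the $A_m$
and the rescaling $(u,v)\to(\rho u,v/\rho)$ both preserve Eq.~\eqref{stat}. They
change $(m_1^2,m_2^2)$ in the directions $(m_1^2,m_2^2)$ and $(|u|^2,-|v|^2)$.
These are independent, because $m_1>0$ and $|v|^2-|u|^2=m_2^2-m_1^2>0$. So the
map is a submersion. The eigenvalues of $\G$ are distinct, so $\hat p=UDU^T$ can
be continued continuously. The claim follows from the implicit function theorem.

For a Calabi--Yau prepotential, the constant and instanton corrections to $C$ and
$Q$ tend to zero along any ray in the K\"ahler cone. If $h^{1,1}\ge2$, each ratio
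$0<m_1/m_2<1$ therefore occurs in a stabilized vacuum of the corrected
prepotential at all sufficiently distant points of the ray.

\section{Summary}\label{Summary}

We studied the Minkowski vacua of $\N=2$ supergravity with gauged translations of
SO$(4,1)/$SO$(4)$ on a fixed special K\"ahler manifold. The obstruction to full
breaking found for one vector multiplet is absent for every prepotential once
$n_v\ge2$, and the only restriction on the gravitino masses comes from stability.

With at most two gauged translations, one vector modulus is light or tachyonic
when $m_1\ll m_2$, by Eq.~\eqref{light}. The third gauging removes this modulus
from the light spectrum exactly when $\det C_v$ does not vanish identically. For
cubic prepotentials, every ratio $m_1/m_2<1$ occurs at every point with all vector
moduli massive. For $m_1>0$, the only massless scalar of these vacua is $b^0$,
which is flat at every vacuum of the model.

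The analysis is classical and treats the gauge couplings as continuous
parameters. We have not imposed flux quantization, and we do not claim that these
vacua arise in string theory. We have also left open which cubic models with
$n_v\ge3$ and $\gamma^2\le2/3$ have a stabilized vacuum with $m_1=m_2$.

\appendix
\section{Positivity of the mass matrices in Case A}\label{ineq}

We use the notation of Eqs.~\eqref{def1}--\eqref{def3}, with $0\le s<1/2$, and
put $\Delta=\beta^2-s$. The definitions give
\begin{align}
&c^2=1-3s+4s^3,\qquad(1+t)^2E=2s(1-2s^2)+s't(2+t),\label{Eform}\\
&\alpha^2=\frac{qtc^2}{(1+t)^2},\qquad\alpha\beta=\frac{qcj}{1+t},\qquad
\beta^2=\theta(1+t)+qst,\label{ab}\\
&j^2=\frac{t\beta^2}q=t\Big(s'+t-\frac{c^2}{1+t}\Big).\label{jj}
\end{align}
In particular $E>0$. For $s>0$ these expressions extend continuously to $t=0$,
and we include that case.

\subsubsection*{Elementary bounds}

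From $k_+\le1+s/2$ we get
\begin{align}
c\le1-\tfrac32s-s^2 . \label{cbound}
\end{align}
It follows that $c\le1-2s^2$ and $c(1+s/2)\le s'$. Comparing Eq.~\eqref{Eform}
with $\theta(2+t)=2s+st+t(2+t)$, we obtain
$c\theta(2+t)\le(1+t)^2E\le\theta(2+t)$, that is,
\begin{align}
qc\le\frac{(1+t)^2}{2+t}\le q . \label{qbound}
\end{align}
We also have $q\ge\theta/s'$ and $c^2/(1+t)\ge1-3s-t$. Equations~\eqref{ab} and
\eqref{jj} then give
\begin{align}
&\alpha^2\le\frac{ct}{2+t},\qquad\alpha\beta\ge\frac{cj}2,\qquad
\beta^2\ge\theta(1+t),\qquad j^2\le2t\theta,\nonumber\\
&\Delta=t(1+\theta+qs)\ge t+\frac{t\theta}{s'}\ge t+\frac{j^2}{2s'}. \label{bounds}
\end{align}
For $t>0$ we find $\det R=s'\Delta-s\alpha^2>0$, so $R$ is positive definite.

\subsubsection*{The form $P_1$}

Its determinant is given by
\begin{align}
4\det P_1=8s(\beta^2k_+^2-\alpha^2k_-^2)+8\alpha j(\alpha k_-+\beta k_+)
-k_+^2(2sk_--j)^2 .
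\end{align}
We use $k_-^2\le2k_+^2$, then $(2sk_--j)^2\le8s^2-4s^3+j^2$, and
Eq.~\eqref{bounds}. This gives
\begin{align}
\frac{4\det P_1}{k_+^2}\ge8s(\Delta-2\alpha^2)+4s^3+4(1-2s)j^2-j^2
\ge4s^3+(3-4s)j^2>0 .
\end{align}
Since $P_1\ge0$ on the line $k\cdot y=0$, it is positive definite.

\subsubsection*{The form $P_2$}

Put $N=2-3s-s^2>0$ and $\Lambda=(s^2+k_-j)/\beta^2$. The diagonal entries of
$P_2$ are $N+2\alpha^2>0$ and $\beta^2(2-\Lambda)$, and the off-diagonal entry is
$-2\alpha\beta-k_+j/2$. Hence
\begin{align}
\frac{\det P_2}{\beta^2}=N(2-\Lambda)-2\alpha^2\Lambda-2k_+\frac{\alpha j}\beta
-\frac{k_+^2j^2}{4\beta^2}. \label{det2}
\end{align}
At $t=0$ this equals $N(2-s)>0$. For $t>0$, put $\ell=1/(1+t)\in(0,1)$. From
Eqs.~\eqref{ab}--\eqref{bounds},
\begin{align}
\frac{\alpha j}\beta=c(1-\ell),\qquad\frac{j^2}{\beta^2}\le1-\ell^2,\qquad
\alpha^2\le c\,\frac{1-\ell}{1+\ell},\qquad\frac1{\beta^2}\le\frac\ell\theta .
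\end{align}
Let $\sigma=s/\theta$ and $K=\sqrt{(1+\ell)(2-s)}$, so that $K\ge2s$. Using
$1-\ell=t\ell$ and $\sqrt{1-\sigma}\le1-\sigma/2$, we get
\begin{align}
\Lambda\le\ell\big(s\sigma+K\sqrt{1-\sigma}\big)\le\ell K\le\tfrac12\ell(3+\ell-s).
\end{align}
Since $4\ell(1-\ell)\le1$, $\ell(3+\ell)\le(1+\ell)^2$ and $2c\le N-s^2$, this
implies
\begin{align}
2-\Lambda\ge(1-\ell)\Big(2+\frac\ell2+2s\ell^2\Big),\qquad
2\alpha^2\Lambda\le(1-\ell)(N-s^2)\frac{1+\ell}2 .
\end{align}
Inserting these bounds and $ck_+=(1-2s)(1+s)$ into Eq.~\eqref{det2}, we obtain
\begin{align}
\frac{\det P_2}{\beta^2(1-\ell)}\ge\Big(\frac34-\frac{11}4s+3s^2\Big)
-\frac{1+s-2s^2}4\,\ell+2Ns\ell^2 .
\end{align}
Here $(1+s-2s^2)/4\le9/32$. For $s\le1/5$ the first bracket is at least
$8/25>9/32$. For $1/5\le s\le1/2$ it is at least $23/192$, and $2Ns\ge1/4$ by
concavity. The last two terms then sum to at least
$\ell^2/4-9\ell/32\ge-81/1024$, and $81/1024<23/192$. So $P_2$ is positive
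definite.

\subsubsection*{The form $P_3$}

Since $I\ge0$, the diagonal entries in Eq.~\eqref{P3} are positive, and their
product is at least $4s'^2\beta^4$. The off-diagonal entry is the difference of
the nonnegative numbers $s'^2k_+j$ and $sck_-+2\alpha\beta$. It suffices to show
that both are smaller than $2s'\beta^2$.

For the first, $s'k_+\le1$ and $j\le\sqrt2\theta\le\sqrt2\beta^2$. For the second,
$2\alpha\beta\le\sqrt2\beta\sqrt{ct}\le\sqrt2(ct+\beta^2/4)$. With
Eq.~\eqref{cbound}, this gives
\begin{align}
sck_-+2\alpha\beta\le\sqrt2\Big(c\theta+\frac{\beta^2}4\Big)
\le\sqrt2\Big(c+\frac14\Big)\beta^2\le\frac{5\sqrt2}4s'\beta^2<2s'\beta^2 .
\end{align}

\subsubsection*{The form $P_4$}

We have $sk_-j\le s^2+j^2/2\le s^2+s'\Delta$. The diagonal entries in
Eq.~\eqref{P4} therefore satisfy
\begin{align}
D_\eta&=2\alpha^2+2\Delta+2-3s+2s^2-sk_-j\ \ge\ s'k_-^2+(1+s)\Delta,\\
D_\xi&=2s^2\alpha^2+s'\big[2s'\Delta+s^2(1+2s)-s^2k_-j\big]
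\ \ge\ s's^2+2s'^2t+s'^2j^2 .
\end{align}
The off-diagonal entry is the difference of the nonnegative numbers $sck_-$ and
$s'^2k_+j+2\alpha\beta$. We show that the square of each is smaller than
$D_\eta D_\xi$.

First, $D_\eta D_\xi\ge(ss'k_-)^2\ge(sck_-)^2$. The first inequality is strict if
$t>0$, and the second is strict if $s>0$.

Second, $4\alpha^2\beta^2\le2ct\beta^2$, and the Cauchy--Schwarz inequality gives
\begin{align}
(s'^2k_+j+2\alpha\beta)^2\le\big(s'^2j^2+2s'^2t\big)
\Big(s'^2k_+^2+\frac{c\beta^2}{s'^2}\Big).
\end{align}
The first factor is at most $D_\xi$. From $1-2s\le s'^2$ and $4s(1-2s)\le s'^2$
we get
\begin{align}
\frac{c\beta^2}{s'^2}=\frac{c(\Delta+s)}{s'^2}\le(1+s)\Delta+\frac{k_+}4 .
\end{align}
Finally, $s'k_-^2-s'^2k_+^2=s'(1-s+s^2)\ge3/8>k_+/4$. The second factor is thus
smaller than $D_\eta$, and $P_4$ is positive definite.

\end{document}
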